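\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Clairvoyant embedding with gaps at most fourteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X,Y$ be independent sequences of fair bits, and let $\rho(M)$ be the
probability that $Y$ occurs in $X$ as a subsequence with gaps at most $M$.
G\'acs, and Basu and Sly, proved that $\rho(M)>0$ for some unspecified $M$.
We show that $\rho(14)>0.99$, that $\rho(3)=0$, and that
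$1-\rho(M)\sim 2^{1-M}$ as $M\to\infty$.
In place of a multi-scale construction, the proof uses a single inequality that
bounds the failure probability in terms of itself.
\end{abstract}

\section{Introduction}

Let $X=(X(1),X(2),\dots)$ and $Y=(Y(1),Y(2),\dots)$ be independent sequences of
independent fair bits. An \df{$M$-embedding} of $Y$ into $X$ is a sequence
$0=n_0<n_1<\cdots$ with $n_i-n_{i-1}\le M$ and $X(n_i)=Y(i)$ for all $i\ge1$.
Write $\rho(M)$ for the probability that one exists, and $M_c$ for the least $M$
with $\rho(M)>0$.

Grimmett, Liggett and Richthammer~\cite{GLR} proved $\rho(2)=0$ and asked whether
$M_c$ is finite; see also~\cite{Grimmett}. G\'acs~\cite{Gacs} and Basu and
Sly~\cite{BasuSly} independently showed that it is, and both papers report a
further independent solution by Sidoravicius. The result was extended to random
fields in~\cite{BSS}. These proofs are multi-scale inductions that start from a
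sufficiently large scale, and they give no value of $M$. As far as we know, the
best bounds to date were $3\le M_c<\infty$.

\begin{theorem}\label{thm:main}
We have $4\le M_c\le 14$. More precisely:
\begin{enumerate}
\item[\upshape(a)] $\rho(M)\ge 1-10.3\,M2^{-M}>0.99$ for every $M\ge14$;
\item[\upshape(b)] $\rho(3)=0$.
\end{enumerate}
\end{theorem}

It is noted in~\cite{Gacs} that $\rho(M)\to1$. We determine the rate, including
its constant.

\begin{theorem}\label{thm:asymp}
As $M\to\infty$, we have $1-\rho(M)=(2+o(1))\,2^{-M}$.
\end{theorem}

An argument of Sly, reproduced in~\cite{Gacs}, removes the independence of $X$
and $Y$. It now gives an explicit bound too.

\begin{corollary}
Under any coupling of two sequences $X,Y$ of independent fair bits, $Y$ has a
$196$-embedding into $X$ with probability greater than $0.98$.
\end{corollary}
\begin{proof}
Take a third such sequence $Z$, independent of $(X,Y)$, and compose a
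$14$-embedding of $Y$ into $Z$ with a $14$-embedding of $Z$ into $X$.
\end{proof}

The idea of the proof is as follows. The partial embeddings form the cluster of
the origin in an oriented percolation model. Let $\eps$ be the probability that
this cluster ends before a fixed horizon, and suppose that $\eps$ is small. A
restart argument shows that the conditional probability of survival, given one of
the two sequences, is then very rarely small. On the other hand, a cluster can
end only if its two edges meet. Except on an event of probability $O(M2^{-M})$,
this forces one of the edges to fail repeatedly at the same places of one
sequence, each time on a new part of the other. Counting these repetitions gives
$\eps\le\frac34\eps+O(M2^{-M})$, whatever the horizon. So $\eps$ stays small as
the horizon is moved out one step at a time.

Conditional embedding probabilities and their tails are the central objects
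of~\cite{BasuSly}, where they are bounded by induction on scales. Long runs as
``walls'' come from~\cite{Gacs}. Comparing a cluster with the edge of a process
started from a half-line is classical in oriented percolation~\cite{Durrett}, and
our covering arguments are versions of F.~Riesz's rising sun lemma. We use no
result of the cited papers.

Section~\ref{sec:clusters} defines clusters and sorts the finite ones into three
kinds. Section~\ref{sec:application} states the main lemma and derives
Theorem~\ref{thm:main}(a) from it. Section~\ref{sec:restart} contains the restart
argument. Sections~\ref{sec:left} and~\ref{sec:right} treat the two edges, and
Section~\ref{sec:main-proof} proves the main lemma.
Theorems~\ref{thm:main}(b) and~\ref{thm:asymp} are proved in
Section~\ref{sec:extremes}.

\section{Clusters}\label{sec:clusters}

\subsection{Notation}

Intervals are intervals of integers, and $x_+=\max(x,0)$. A \df{point} is a pair
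$(t,i)$ of nonnegative integers; $t$ is its \df{position} and $i$ its \df{level}.
Position $u$ is \df{within reach} of $(t,i)$ if $1\le u-t\le M$. If moreover
$X(u)=Y(i+1)$, then $(u,i+1)$ is a \df{child} of $(t,i)$. A \df{path} is a
sequence of points, each a child of the preceding one. The \df{cluster} $C(v)$
consists of $v$ and all its descendants. By compactness, an $M$-embedding exists
if and only if $C(0,0)$ is infinite.

The cluster of $v=(t,i)$ depends only on $X$ after $t$ and on $Y$ after $i$. Let
$t+H(v)$ and $i+\tau(v)$ be the suprema of its positions and of its levels. Thus
$\tau(v)\le H(v)$. We omit $v$ when it is clear which point is meant.

\begin{lemma}[Crossing]\label{lem:cross}
Let $(p',k+1)$ be a child of $(p,k)$ and $(q',k+1)$ a child of $(q,k)$. If
$p\le q$ and $q'\le p'$, then both are children of both.
\end{lemma}
\begin{proof}
We have $p\le q<q'\le p'\le p+M$.
\end{proof}

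\subsection{Failure}

Fix an integer $N\ge0$, the \df{horizon}. No constant below depends on it.

\begin{definition}
A point $v$ \df{fails} if $H(v)\le N$. Let $\eps=\eps_N$ be the probability that
the origin fails, and put
\[
 S(t)=\Prob\{(t,0)\text{ does not fail}\mid X\},\qquad
 T(i)=\Prob\{(0,i)\text{ does not fail}\mid Y\}.
\]
With $S=S(0)$ and $T=T(0)$, let
\[
 \mu=\E\,\frac{1-S}{S},\qquad \nu=\E\,\frac{(1-T)^2}{T}.
\]
\end{definition}

All descendants of a failing point fail. The conditional probabilities do not
change if the zero coordinate is replaced by any other value. We have
$\E(1-S)=\E(1-T)=\eps$. Also $S,T\ge2^{-N-1}$, because the origin does not fail
if $X$ and $Y$ agree in their first $N+1$ bits. Hence $\mu$ and $\nu$ are finite.

Complementing both sequences leaves all clusters unchanged. This gives the
following \df{symmetry}: conditioning on the single bit $X(t+1)$ changes neither
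the law of $C(t,i)$ nor that of $S(t)$.

\begin{definition}[Ascents]
Given a point $v$, let $J_t$ be the highest level of a point of $C(v)$ with
position in $(t-M,t]$, whenever there is such a point. If $X(t+1)=Y(J_t+1)$, then
the point $(t+1,J_t+1)$, which lies in $C(v)$, is called an \df{ascent} of $v$.
Let $B(v)$ be the number of ascents.
\end{definition}

\begin{definition}[Three kinds of failure]
A failing point is
\begin{itemize}
\item \df{narrow} if $H\le 3\tau-M+3$;
\item \df{wasteful} if $B>\frac98\tau$;
\item \df{unlucky} if $H>\frac83B-M+3$.
\end{itemize}
We write $\Prob(\text{narrow})$ for the probability that the origin fails and is
narrow, and similarly for the other kinds.
\end{definition}

A failing point that is neither narrow nor wasteful is unlucky. Therefore
\begin{equation}\label{eq:three}
 \eps\le\Prob(\text{narrow})+\Prob(\text{wasteful})+\Prob(\text{unlucky}).
\end{equation}

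\section{Application to the theorem}\label{sec:application}

\begin{lemma}[Main]\label{lem:main}
Let $M\ge14$ and $N\ge0$. If $\eps_N\le0.009$, then $\eps_N\le10.3\,M2^{-M}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We have $\eps_0=2^{-M}$, and $\eps_N-\eps_{N-1}=\Prob\{H(0,0)=N\}\le2^{-M}$.
Indeed, the points of $C(0,0)$ at position $N$ are determined by $Y$ and
$X(1),\dots,X(N)$, and the lowest of them is childless with conditional
probability $2^{-M}$.

Since $(10.3M+1)2^{-M}<0.009$ for $M\ge14$, induction and the main lemma give
$\eps_N\le10.3M2^{-M}$ for all $N$. Finally, $\eps_N$ increases to $1-\rho(M)$.
\end{proof}

In Sections~\ref{sec:restart}--\ref{sec:main-proof} we assume $M\ge14$.

\section{Conditional probability bounds}\label{sec:restart}

\begin{lemma}[Restart]\label{lem:restart}
Let $(Z,\kappa)$ be either $(S,\frac12)$ or $(T,1-2^{-M})$. For $a,b\in\mathbb R$
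with $0<a,b\le1$,
\begin{equation}\label{eq:restart}
 \Prob\{Z<\kappa ab\}\le\Prob\{Z<a\}\,\Prob\{Z<b\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $S_t$ be the conditional probability, given $X$, that $C(0,0)$ has a point of
position $\ge t$. It depends only on $X(1),\dots,X(t+M-1)$, and we have $S_0=1$
and $S_{N+1}=S$. On the event $S<a$, let $t$ be the first index with $S_t<a$.
Given $X$, with probability at least $a$ the cluster has a point with position in
$[t-1,t+M-2]$. The lowest level of such a point is a stopping time for $Y$. With
probability $\frac12$ this point has a child at position $t+M-1$, and with
probability $S(t+M-1)$ that child does not fail. So
\[
 S\ge\tfrac12\,a\,S(t+M-1).
\]
The event that $t$ takes a given value depends only on $X(1),\dots,X(t+M-1)$, so
it is independent of $S(t+M-1)$. Summing over $t$ proves~\eqref{eq:restart} for
$S$.

For $T$, let $\zeta_i$ be the least position of a point of $C(0,0)$ that either
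has level $i$, or has level $\le i$ and position $>N$. Put
$T_i=\Prob\{\zeta_i<\infty\mid Y\}$. This depends only on $Y(1),\dots,Y(i)$, and
we have $T_0=1$ and $T_{N+1}=T$. On the event $T<a$, let $i$ be the first index
with $T_i<a$. Given $Y$, the variable $\zeta_{i-1}$ is a stopping time for $X$,
finite with probability at least $a$. If it is finite and exceeds $N$, the origin
does not fail. If it is at most $N$, then $(\zeta_{i-1},i-1)$ lies in the
cluster. This point has a child with probability $\kappa$, and its leftmost child
does not fail with probability $T(i)$. So $T\ge\kappa aT(i)$, and we conclude as
before.
\end{proof}

\begin{lemma}\label{lem:moments}
If $\eps\le0.009$, then
\[
 \mu\le2.339\,\eps,\qquad \nu\le2(\eps+2^{-M})(\eps+\nu),\qquad
 \nu\le0.0185\,\eps.
\]
\end{lemma}
\begin{proof}
Integrating~\eqref{eq:restart} over $0<b\le1$ gives
$\E(1-Z/(\kappa a))_+\le\eps\,\Prob\{Z<a\}$. Multiply by $a^{-2}$ and integrate
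over $0<a\le1$. Since $\int_z^1(1-z/a)a^{-2}\,da=(1-z)^2/(2z)$, we obtain
\begin{equation}\label{eq:integrated}
 \E\,\frac{(\kappa-Z)_+^2}{Z}\le2\kappa\eps\;\E\,\frac{1-Z}{Z}.
\end{equation}
Now
\[
 1-S\le\tfrac{17}{8}S(1-S)+\tfrac{81}{8}(\tfrac12-S)_+^2 .
\]
This is clear for $S\ge\frac12$. For $S<\frac12$ the difference of the two sides
is $(7-16S)^2/32$. Divide by $S$, take expectations and
use~\eqref{eq:integrated}. The result is $\mu\le\frac{17}8\eps+\frac{81}8\eps\mu$,
so $\mu\le17\eps/(8-81\eps)\le2.339\eps$.

Similarly, $(1-T)^2\le(1-2^{-M}-T)_+^2+2^{1-M}(1-T)$ and
$\E[(1-T)/T]=\eps+\nu$. With~\eqref{eq:integrated} this gives the second
inequality. The third follows because $2(\eps+2^{-M})<0.01813$.
\end{proof}

\section{The left edge}\label{sec:left}

\subsection{Unlucky points}

\begin{lemma}\label{lem:unlucky}
We have $\Prob(\text{\upshape unlucky})\le(1.5M+3.4)\,2^{-M}$.
\end{lemma}
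\begin{proof}
Consider $J_t$ for the origin, and put $J_t=0$ where it is undefined. It is
determined by $Y$ and $X(1),\dots,X(t)$. So the events $X(t+1)=Y(J_t+1)$, for
$t\ge0$, are independent fair trials. Let $U_j=G_1+\dots+G_j$ be the time of the
$j$th success. The $G_j$ are independent and geometric with mean $2$.

If the origin fails, the successes among the first $H+M$ trials are exactly its
ascents, and these have positions $\le H$. So if it is unlucky with $B=j-1$, then
\[
 G_j>M,\qquad U_j-M\ge H+1>\tfrac83j-M+\tfrac43 .
\]
Put $y_j=U_j-\frac83j+M+\frac13$, with $U_0=0$. By lack of memory,
\[
 \Prob(\text{unlucky})\le2^{-M}\sum_{j\ge1}\Prob\{y_j>\tfrac53\}.
\]

To bound the sum, let $\theta=\frac5{13}$ and $\xi=G_1-\frac83$. Then
$\E e^{\theta\xi}=e^{-5\theta/3}/(2-e^\theta)<0.527/0.530<1$. Define, for real
$y$,
\[
 \varphi(y)=\begin{cases}y+1/\theta,& y\ge0,\\ e^{\theta y}/\theta,& y<0,\end{cases}
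 \qquad \Delta(y)=\E\varphi(y+\xi)-\varphi(y).
\]
Since $\varphi(y)\le e^{\theta y}/\theta$ everywhere, $\Delta\le0$ for $y\le0$.
Since $\varphi'\le1$, the function $\Delta$ is nonincreasing for $y\ge0$. Since
$\xi\ge-\frac53$, we have $\Delta=-\frac23$ for $y\ge\frac53$. As $\varphi\ge0$,
telescoping $\E\varphi(y_j)$ gives
\[
 \sum_{j\ge0}\Prob\{y_j>\tfrac53\}\le\tfrac32\varphi(y_0)=1.5M+4.4.
\]
The term $j=0$ equals $1$.
\end{proof}

\subsection{Wasteful points}

We estimate the probability of being wasteful by an average along the left edge
of a larger set, which reaches every level.

\begin{definition}[Attempts]
Let $\cL=\bigcup_{t\ge0}C(t,0)$, and let $I_t$ be the highest level of a point of
$\cL$ with position in $(t-M,t]$. If $X(t+1)=Y(I_t+1)$, we call $(t+1,I_t+1)$ an
\df{attempt}. Order the attempts on level $i$ by position, and let $F_i$ be the
number of those that precede the first nonfailing one (all of them, if all fail).
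Let $v_n=(l_n,n)$ be the leftmost point of $\cL$ on level $n$.
\end{definition}

Given $Y$, the position $l_n$ is an almost surely finite stopping time for $X$.
So $C(v_n)$ is distributed as a translate of $C(0,0)$.

\begin{lemma}\label{lem:left-geom}
For $k\ge1$ we have $\Prob\{F_i\ge k\mid Y\}\le(1-T(i))^k$.
\end{lemma}
\begin{proof}
Suppose that the $k$th attempt on level $i$ has position $t+1$. Then $I_t=i-1$,
so the clusters of the earlier attempts on this level have no point with position
in $(t-M,t]$. They therefore lie entirely to the left of this interval, and are
determined by $Y$ and $X(1),\dots,X(t)$. Given that they failed, the new attempt
still fails with probability $1-T(i)$.
\end{proof}

\begin{lemma}\label{lem:left-count}
If $v_n$ fails, then $\sum_{n<i\le n+\tau(v_n)}F_i\ge B(v_n)$.
\end{lemma}
\begin{proof}
Let $J_t$ refer to $v_n$. We claim that $I_t=J_t$ whenever $J_t$ is defined. Put
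$j=J_t$, and let $l_n=q_n<\dots<q_j$ be the positions of a path from $v_n$ with
$q_j\in(t-M,t]$. Suppose that a path from level $0$ has positions
$p_0<\dots<p_{j'}$, where $j'>j$ and $p_{j'}\in(t-M,t]$. We have $p_n\ge q_n$. If
$p_k\le q_k$ for some $k\in[n,j]$, take the first such $k$. Either $k=n$ and
$p_n=q_n$, or Lemma~\ref{lem:cross} applies; in both cases $(p_k,k)\in C(v_n)$.
If there is no such $k$, then $q_j<p_{j+1}\le t<q_j+M$, so $(p_{j+1},j+1)$ is a
child of $(q_j,j)$. In every case $(p_{j'},j')\in C(v_n)$, contradicting the
definition of $j$.

Thus the attempts with positions in $(l_n,l_n+H+M]$ are exactly the ascents of
$v_n$. They all fail, and their levels lie in $(n,n+\tau]$. These levels have no
attempts at positions $\le l_n$, so each ascent is counted by some $F_i$.
\end{proof}

\begin{lemma}\label{lem:wasteful}
We have $\Prob(\text{\upshape wasteful})\le8\nu$.
\end{lemma}
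\begin{proof}
Call $n$ bad if $v_n$ is wasteful. For bad $n$ we have $1\le\tau(v_n)\le N$, and
Lemma~\ref{lem:left-count} gives
\[
 \sum_{n<i\le n+\tau(v_n)}(F_i-1)_+\ge B(v_n)-\tau(v_n)>\tfrac18\tau(v_n).
\]
Cover the bad $n<K$ by disjoint intervals $[n,n+\tau(v_n))$, each starting at the
least bad $n$ not yet covered. This shows that their number is at most
$8\sum_{i=1}^{K+N}(F_i-1)_+$. By Lemma~\ref{lem:left-geom},
$\E(F_i-1)_+\le\nu$. Hence $K\,\Prob(\text{wasteful})\le8(K+N)\nu$, and we let
$K\to\infty$.
\end{proof}

\section{The right edge}\label{sec:right}

The argument for narrow points is parallel, with the roles of $X$ and $Y$
exchanged. Two things need more care. Finding the right edge reveals some bits of
$X$ beyond it, and the edge moves by many positions in one step.

\subsection{Fresh levels}

Let $\cR=\bigcup_{i\ge0}C(0,i)$, and let $r_i$ be the largest position of a point
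of $\cR$ on level $i$. It is determined by $X$ and $Y(1),\dots,Y(i)$. We have
$r_0=0$ and $r_{i+1}\le r_i+M$. Almost surely the sequence $r_i$ is unbounded,
since every prefix of $X$ occurs as a block of $Y$.

\begin{lemma}\label{lem:right-edge}
If $C(r_n,n)$ has a point on level $i$, then it contains $(r_i,i)$.
\end{lemma}
\begin{proof}
Take a path with positions $q_k$ from $(r_n,n)$ to level $i$, and a path with
positions $p_k$ from some $(0,i_0)$ to $(r_i,i)$. Then $p_k\le q_k$ for
$k=\max(n,i_0)$, and $p_i\ge q_i$. Take the last $k\le i$ with $p_k\le q_k$.
Either $k=i$ and $p_i=q_i$, or $(p_{k+1},k+1)$ is a child of $(q_k,k)$ by
Lemma~\ref{lem:cross}.
\end{proof}

\begin{definition}
Level $n$ is a \df{record} if $r_n>r_i$ for all $i<n$. If $n$ is a record and
$r_{n+1}\ge r_n+M-1$, then level $n+1$ is \df{fresh}, with \df{weight}
$r_{n+1}-r_n$. A fresh level $n$ is \df{narrow} if the point $(r_n,n)$ is narrow.
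Let $W_L$ be the total weight of the narrow fresh levels $n$ with $r_{n-1}\le L$.
\end{definition}

\begin{lemma}\label{lem:fresh}
We have
\[
 \E W_L\ge\Prob(\text{\upshape narrow})\,\frac{3M-1}{4M-3}\,
 \bigl(L-(L+1)2^{2-M}\bigr).
\]
\end{lemma}
\begin{proof}
The event that $n$ is a record with $r_n=t$ is determined by $Y(1),\dots,Y(n)$
and $X(1),\dots,X(t+M-1)$. Condition on these bits. There are three cases.
\begin{enumerate}
\item With probability $\frac12$, we have $X(t+M)=Y(n+1)$. Then $n+1$ is fresh,
with weight $M$.
\item With probability $\frac14$, we have $X(t+M)\ne Y(n+1)=X(t+M-1)$. Then $n+1$
is fresh, with weight $M-1$.
\item Otherwise, the next record exceeds $t$ by at most $M-2$, unless $X$ is
constant on $(t,t+M]$, in which case it exceeds $t$ by at most $M$.
\end{enumerate}
In the first two cases $C(r_{n+1},n+1)$ is conditionally distributed as a
translate of $C(0,0)$; in the second this uses the symmetry. So if $R$ is the
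number of records $n$ with $r_n\le L$, then
\[
 \E W_L=\Prob(\text{narrow})\,\tfrac14(3M-1)\,\E R .
\]
The increments from these $R$ records to their successors add up to more than
$L$. Hence
\[
 L\le\bigl(\tfrac14(3M-1)+\tfrac14(M-2)\bigr)\E R+2(L+1)2^{1-M}.\qedhere
\]
\end{proof}

\subsection{Cells}

We cut $X$ into pieces, most of which the right edge leaves in one step, whatever
the next bit of $Y$.

\begin{definition}[Cells and walls]
A position $t\ge1$ is a \df{flip} if $X(t)\ne X(t+1)$. Put $g_0=0$. Let $g_{k+1}$
be the last flip in $(g_k,g_k+M-1]$, or $g_k+M-1$ if there is none. The interval
$[g_k,g_{k+1})$ is \df{cell} $k$, and in the second case it is called a
\df{wall}. Its length is $M-1-d_k$, where $0\le d_k\le M-2$. Cell $k$ is
\df{regular} if neither it nor cell $k+1$ is a wall.
\end{definition}

The bits $X(1),\dots,X(g_k+M)$ determine $g_0,\dots,g_{k+1}$. Given these bits,
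the $d_k$ positions after $g_{k+1}$ are not flips, and all later positions are
flips independently with probability $\frac12$. Consequently, given the bits that
determine $g_0,\dots,g_k$, the event $d_k=j$ has probability at most $2^{-j-1}$
for each $j\ge1$. In particular,
\begin{equation}\label{eq:deficit}
 \E(d_k\mid g_0,\dots,g_k)\le1 .
\end{equation}
Also, cell $0$ is a wall with probability $2^{1-M}$, and
\begin{equation}\label{eq:wall}
 \Prob\{\text{cell $k+1$ is a wall}\}=\E\,2^{-(M-1-d_k)}
 \le2^{1-M}+(M-2)2^{-M}=M2^{-M}.
\end{equation}

\begin{definition}[Visits]
Level $i$ is a \df{visit} to cell $k$ if $r_i$ lies in that cell. The visit is
\df{successful} if $(r_i,i)$ has a nonfailing child with position $\ge g_{k+1}$.
Let $V_k$ be the number of visits to cell $k$ before the first successful one
(all of them, if none is successful). Let $s_k$ be the minimum, over the
positions $u$ of cell $k$, of the conditional probability given $X$ that $(u,0)$
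has a nonfailing child with position $\ge g_{k+1}$.
\end{definition}

\begin{lemma}\label{lem:right-geom}
For $j\ge1$ we have $\Prob\{V_k\ge j\mid X\}\le(1-s_k)^j$.
\end{lemma}
\begin{proof}
Suppose that the $j$th visit is level $i$. Since $r_i<g_{k+1}$, the children with
positions $\ge g_{k+1}$ that belong to the earlier visits have clusters with no
point on level $i$. So the outcomes of those visits are determined by $X$ and
$Y(1),\dots,Y(i)$. Given these, the new visit is successful with probability at
least $s_k$.
\end{proof}

\begin{lemma}\label{lem:right-count}
Let $n$ be fresh and let $(r_n,n)$ fail. The cells that meet $[r_n,r_n+H]$ have
no visits before level $n$, the last of them is a wall, and their $V_k$ add up to
at least $\tau+1$.
\end{lemma}
\begin{proof}
For $i<n$ we have $r_i\le r_n-M+1$, and cells have length at most $M-1$. This
gives the first claim. A point of $C(r_n,n)$ with position $r_n+H$ is childless,
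so there is no flip in $(r_n+H,r_n+H+M-1]$. This interval contains the endpoint
$g_{k+1}$ of the last cell, which is therefore a wall. By
Lemma~\ref{lem:right-edge}, the points $(r_i,i)$ with $n\le i\le n+\tau$ lie in
$C(r_n,n)$. So these $\tau+1$ levels are unsuccessful visits to the cells in
question, and they precede all other visits to those cells.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
Let $\lambda>0$, and let $\Phi_k\ge0$ be random variables with $\E\Phi_k\le A$.
Suppose that for every narrow fresh level $n$, the sum of $\Phi_k$ over the cells
meeting $[r_n,r_n+H]$ is at least $\lambda(H+M)$, where $H=H(r_n,n)$. Then
\[
 \Prob(\text{\upshape narrow})\le\frac{c_MA}{\lambda},\qquad
 c_M=\frac{4M-3}{(3M-1)(M-2)(1-2^{2-M})}.
\]
\end{lemma}
\begin{proof}
Cover the levels counted in $W_L$ by disjoint intervals $[n,n+\tau(r_n,n)]$, each
starting at the least such level not yet covered. The weights of the fresh levels
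in one interval are distinct increments of the running maximum of $r_i$, and they
lie between $r_n-M$ and $r_n+H$. So they add up to at most $H+M$. By
Lemma~\ref{lem:right-edge}, position $r_n+H$ is visited during the interval. By
the first claim of Lemma~\ref{lem:right-count}, different intervals therefore use
disjoint sets of cells. Hence
\[
 \lambda W_L\le\sum_{k:\;g_k\le L+M+N}\Phi_k .
\]
Fix $\delta>0$ and put $K=\lceil(1+\delta)L/(M-2)\rceil$. By~\eqref{eq:deficit}
and the law of large numbers for bounded martingale differences,
$\Prob\{g_K\le L+M+N\}\to0$ as $L\to\infty$. As $W_L\le L+M$ always, we get
$\E W_L\le KA/\lambda+o(L)$. Compare this with Lemma~\ref{lem:fresh}, and let
$L\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Probability bounds for cells}

\begin{lemma}\label{lem:cells}
Let $\psi$ and $\psi_0,\dots,\psi_{M-2}$ be nonnegative, nonincreasing convex
functions of $0<s\le1$. Let $S'$ be a copy of $S$ independent of $d_k$. Then
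\begin{align*}
 \E[\psi_{d_k}(s_k);\ \text{cell $k$ is regular}]&\le\E\,\psi_{d_k}(S'),\\
 \E[\psi(s_k);\ \text{cell $k$ is not regular}]&\le2M2^{-M}\,\E\,\psi(S/2).
\end{align*}
\end{lemma}
\begin{proof}
Write $g=g_{k+1}$. If cell $k$ is not a wall, then $g$ and $g+1$ carry different
bits, and both are within reach from every position of the cell. So
\begin{equation}\label{eq:gate}
 s_k\ge\tfrac12\bigl(S(g)+S(g+1)\bigr).
\end{equation}

Let $f$ be the first flip $\ge g_k+M-1$. We claim that
$s_k\ge\frac12(S(f)+S(f+1))$ if cell $k$ is regular. If $d_k=0$, then $f=g$.
Otherwise $f$ is the first flip after $g$, and $g+2\le f\le g+M-1$. Then $f$ and
$f+1$ are within reach from both $g$ and $g+1$, so $S(g)$ and $S(g+1)$ are at
least $\frac12(S(f)+S(f+1))$. This proves the claim. Now $f+1$ is a stopping time
for $X$, and $X(1),\dots,X(f+1)$ determine $d_k$. Given these bits, $S(f+1)$ has
the law of $S$, and by the symmetry so does $S(f)$. The first inequality follows
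by convexity.

If cell $k$ is a wall, then $g_k+M$ is within reach from every position of the
cell, so $s_k\ge\frac12S(g_k+M)$. If it is not a wall but cell $k+1$ is,
then~\eqref{eq:gate} gives $s_k\ge\frac12S(g+M)$. In each case the bound has the
form $\frac12S(u)$, where $u$ is a stopping time and the case is decided by
$X(1),\dots,X(u)$. By~\eqref{eq:wall}, each case has probability at most
$M2^{-M}$.
\end{proof}

\begin{lemma}\label{lem:narrow}
We have
\[
 \Prob(\text{\upshape narrow})\le
 0.421\bigl(\mu-\tfrac{12}{13}\eps+2(1+2\mu)M2^{-M}\bigr).
\]
\end{lemma}
\begin{proof}
Put $\Phi_k=V_k$ if cell $k$ is a wall, and otherwise
\[
 \Phi_k=V_k-\frac{g_{k+1}-g_k}{M-1}\,1_{\{V_k\ge1\}}
       =(V_k-1)_++\frac{d_k}{M-1}\,1_{\{V_k\ge1\}} .
\]
Consider a narrow fresh level $n$ and the cells meeting $[r_n,r_n+H]$. By
Lemma~\ref{lem:right-count}, nothing is subtracted from $V_k$ in the last cell.
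At most $1$ is subtracted in the first, and the others have total length at most
$H$. So
\[
 \sum\Phi_k\ge\tau-\frac H{M-1}\ge\frac{H+M-3}{3}-\frac H{M-1}
 \ge\lambda(H+M),\qquad\lambda=\frac{M-4}{3(M-1)},
\]
where the last step uses $M(M-4)\le(M-1)(M-3)$.

By Lemma~\ref{lem:right-geom}, $\E(\Phi_k\mid X)$ is always at most
$\psi(s_k)$, and for a regular cell it is at most $\psi_{d_k}(s_k)$, where
\[
 \psi(s)=\frac1s-1,\qquad \psi_d(s)=\frac{(1-s)^2}{s}+\frac{d}{M-1}(1-s).
\]
We have $\E[(1-S)^2/S]=\mu-\eps$ and $\E\psi(S/2)=1+2\mu$. So
Lemma~\ref{lem:cells} and~\eqref{eq:deficit} give
\[
 \E\Phi_k\le\mu-\eps+\frac{\eps}{M-1}+2(1+2\mu)M2^{-M}.
\]
It remains to apply Lemma~\ref{lem:cover}. For $M=14$,
\[
 \frac{c_M}{\lambda}=\frac{53\cdot39}{41\cdot12\cdot10}\cdot\frac{4096}{4095}<0.421 .
\]
For $M\ge15$, we have $c_M/\lambda\le4.01(M-1)/((M-2)(M-4))<0.4$.
\end{proof}

\section{Proof of the main lemma}\label{sec:main-proof}

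Let $M\ge14$ and $\eps\le0.009$. By Lemma~\ref{lem:moments},
$\mu-\frac{12}{13}\eps\le1.416\eps$ and $2(1+2\mu)\le2.085$.
Lemmas~\ref{lem:narrow}, \ref{lem:wasteful} and~\ref{lem:unlucky} now give
\begin{align*}
 \Prob(\text{narrow})&\le0.421\,(1.416\,\eps+2.085\,M2^{-M}),\\
 \Prob(\text{wasteful})&\le0.148\,\eps,\\
 \Prob(\text{unlucky})&\le1.75\,M2^{-M}.
\end{align*}
By~\eqref{eq:three},
\[
 \eps\le0.7442\,\eps+2.628\,M2^{-M},
\]
and hence $\eps\le10.3\,M2^{-M}$.\qed

\section{Small and large gaps}\label{sec:extremes}

\subsection{Gaps at most three}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $a_0=b_0=0$. Let $a_{i+1}$ be the first position after $a_i$ carrying the bit
$Y(i+1)$. Let $b_{i+1}$ be the last position in $(b_i,b_i+3]$ carrying this bit,
or $b_i$ if there is none. By induction, every $3$-embedding satisfies
$a_i\le n_i\le b_i$. The increments of $a_i$ are independent and geometric, so
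$a_i/i\to2$ almost surely.

Let $\ell_i\in\{1,2,3\}$ be the length of the final run of equal bits in the
window $X(b_i+1),X(b_i+2),X(b_i+3)$. Condition on $Y(1),\dots,Y(i)$ and on $X$ up
to $b_i+3$. With probability $\frac12$ the last bit of the window equals
$Y(i+1)$. Then $b_{i+1}=b_i+3$, and the next window consists of three new bits.
Otherwise $b_{i+1}=b_i+3-\ell_i$, and the next window consists of $\ell_i$ equal
bits followed by $3-\ell_i$ new ones. Thus $\ell_i$ is a Markov chain with
transition matrix
\[
 \frac18\begin{pmatrix}4&2&2\\4&1&3\\2&1&5\end{pmatrix}.
\]
Its stationary distribution is $\frac1{23}(9,4,10)$, with mean $\frac{47}{23}$.
The conditional mean of $b_{i+1}-b_i$ is $3-\ell_i/2$, so almost surely
$b_i/i\to\frac{91}{46}<2$. Hence $b_i<a_i$ for large $i$, and there is no
$3$-embedding.
\end{proof}

\subsection{The asymptotic failure probability}

In this subsection $H,\tau$ and $B$ refer to the origin, unless a fresh level is
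specified.

\begin{lemma}\label{lem:small}
As $M\to\infty$, we have $\Prob\{H\le M^2\}=(2+o(1))2^{-M}$.
\end{lemma}
\begin{proof}
If $H=t$, then $X$ has a constant value $x$ on $(t,t+M]$. Moreover,
$Y(i+1)\ne x$ for every level $i$ on which the cluster has a point with position
in $(t-M,t]$.

First let $1\le t<M$, and let $k$ be the number of bits different from $x$ among
$X(1),\dots,X(t)$. Then $Y(1),\dots,Y(\tau+1)$ all differ from $x$, which forces
$X(t)\ne x$ and $\tau=k$. Conversely, $H=t$ whenever $X$ equals $x$ on $(t,t+M]$
and $X(t),Y(1),\dots,Y(k+1)$ all differ from $x$. Summing over the two values of
$x$ gives $\Prob\{H=t\}=\frac14(\frac34)^{t-1}2^{-M}$. Since
$\Prob\{H=0\}=2^{-M}$, we get
\[
 \Prob\{H<M\}=\bigl(2-(\tfrac34)^{M-1}\bigr)2^{-M}.
\]

Now let $t\ge M$. Choose $\lfloor M/2\rfloor$ disjoint pairs of adjacent
positions in the window $(t-M,t]$. Call a pair mixed if its two bits differ, and
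let $m$ be the number of mixed pairs. If $H=t$, the cluster has points on at
least $m$ levels in the window. Indeed, a path to position $t$ enters the window.
If it enters beyond the first mixed pair, then its last point before the window
also has a child in that pair. So the cluster has a point in the window that is
not beyond the first mixed pair, and each later mixed pair contains a child of
the point found last.

Given $X$, the successive levels that occur in the window are stopping times for
$Y$. So the probability that there are at least $m$ of them, each followed in $Y$
by a bit different from $x$, is at most $2^{-m}$. Hence
\[
 \Prob\{H=t\}\le2^{1-M}\,\E\,2^{-m}=2^{1-M}(\tfrac34)^{\lfloor M/2\rfloor}.
\]
The sum over $M\le t\le M^2$ is $o(2^{-M})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The lower bound follows from Lemma~\ref{lem:small}. For the upper bound we
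revisit the three kinds of failure. All estimates are uniform in $N$. We know
that $\eps=O(M2^{-M})$, so by Lemma~\ref{lem:moments} we have $\mu=O(\eps)$ and
$\Prob(\text{wasteful})\le8\nu=o(2^{-M})$.

If the origin is unlucky, then fewer than $\frac38t$ of the first $t=H+M$ trials
in the proof of Lemma~\ref{lem:unlucky} succeed. By Hoeffding's inequality, the
probability of being unlucky with $H>M^2$ is at most
$\sum_{t>M^2}e^{-t/32}=o(2^{-M})$.

For narrow points, put $j=\lfloor M/36\rfloor$ and $\Phi_k=(V_k-j)_+$. The
definition of cells gives $g_{k+2}\ge g_k+M$. So for a narrow fresh level $n$, at
most $2H/M+3$ cells meet $[r_n,r_n+H]$, and by Lemma~\ref{lem:right-count} they
satisfy
\[
 \sum\Phi_k\ge\tau+1-j(2H/M+3)\ge(\tfrac13-\tfrac1{12})(H+M).
\]
By Lemma~\ref{lem:right-geom}, $\E(\Phi_k\mid X)\le\psi(s_k)$ with
$\psi(s)=(1-s)^{j+1}/s$. We have $\E\psi(S)\le\mu$. Separating the cases
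$S\ge0.8$ and $S<0.8$, we also have $\E\psi(S/2)\le\psi(0.4)+10\mu=o(1)$. So
Lemma~\ref{lem:cells} gives $\E\Phi_k\le\mu+o(M2^{-M})$. Since $c_M=O(1/M)$,
Lemma~\ref{lem:cover} yields $\Prob(\text{narrow})=O(\eps/M)+o(2^{-M})$.

Altogether,
\[
 \eps_N\le\Prob\{H\le M^2\}+O(\eps_N/M)+o(2^{-M}).
\]
Let $N\to\infty$ and apply Lemma~\ref{lem:small}.
\end{proof}

\section{Conclusions}

We have not determined $M_c$: the cases $4\le M\le13$ remain open. The constant
$14$ is not expected to be sharp. The largest loss in the proof comes from the
factor $\kappa=\frac12$ in Lemma~\ref{lem:restart}, which allows a single bit of
$Y$ to decide the fate of a large cluster. Because of it, repeated failures of
the right edge are bounded by a multiple of $\eps$, while those of the left edge
are bounded by a multiple of $\eps^2$.

The argument uses the crossing of paths, the possibility of restarting on an
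unused part of either sequence, and a gap between the typical speeds of the two
edges. Winkler's compatible sequences and clairvoyant scheduling problems
(see~\cite{Grimmett}) have similar features, and it would be interesting to know
whether the method gives reasonable constants for them.

\begin{thebibliography}{9}

\bibitem{BSS}
R.~Basu, V.~Sidoravicius and A.~Sly.
Lipschitz embeddings of random fields.
arXiv:1609.01273.

\bibitem{BasuSly}
R.~Basu and A.~Sly.
Lipschitz embeddings of random sequences.
\emph{Probab. Theory Related Fields} 159 (2014), 721--775.

\bibitem{Durrett}
R.~Durrett.
Oriented percolation in two dimensions.
\emph{Ann. Probab.} 12 (1984), 999--1040.

\bibitem{Gacs}
P.~G\'acs.
Clairvoyant embedding in one dimension.
arXiv:1204.4897.

\bibitem{Grimmett}
G.~Grimmett.
Three problems for the clairvoyant demon.
arXiv:0903.4749.

\bibitem{GLR}
G.~R. Grimmett, T.~M. Liggett and T.~Richthammer.
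Percolation of arbitrary words in one dimension.
\emph{Random Structures Algorithms} 37 (2010), 85--99.

\end{thebibliography}

\end{document}
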